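\documentclass[10pt]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Diff}{Diff}

\numberwithin{equation}{section}

\title{An elementary approach to the $Q$-curvature of Weyl structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Hirachi, L\"ubbe and Matsumoto on the
Dirichlet problem for Weyl structures on asymptotically hyperbolic manifolds.
Existence, uniqueness and boundary regularity are derived from one Hardy-type inequality, with no parametrix.
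The $Q$-curvature tractor and its transformation law are then read off from the solution.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be the interior of a compact connected $(n+1)$-manifold $\overline{X}$ with boundary $M$.
We consider a metric $g$ on $X$ that is \emph{asymptotically hyperbolic} (AH): for a boundary defining
function $r$, the tensor $r^2g$ is a smooth metric on $\overline{X}$ in which $dr$ has length one along $M$.
It determines conformal classes $\overline{\mathcal{C}}$ on $\overline{X}$ and $\mathcal{C}$ on $M$.
Hirachi, L\"ubbe and Matsumoto~\cite{HLM} used this setting to extend Branson's $Q$-curvature~\cite{Br}
to Weyl structures. The purpose of this note is to prove their two main theorems directly.

Recall that a \emph{Weyl structure} is a torsion-free connection preserving a conformal class.
Relative to a metric $h$ in the class we write it as $\nabla=\nabla^h+\beta$, where $\nabla h=-2\beta\otimes h$.
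Replacing $h$ by $e^{2\Upsilon}h$ replaces $\beta$ by $\beta-d\Upsilon$.
A Weyl structure $\overline{\nabla}=\nabla^{\overline{g}}+a$ on $(\overline{X},\overline{\mathcal{C}})$
induces $\nabla^h+a|_{TM}$ on $M$, where $h=\overline{g}|_{TM}$.
In the interior we may also write $\overline{\nabla}=\nabla^g+b$, and we impose the massless Proca equation
and a gauge condition:
\begin{equation}
	\label{eq:system}
	d_g^*db=0,\qquad d_g^*b=n.
\end{equation}

The second right-hand side is printed as $0$ in~\cite{HLM}, and this has to be corrected:
$d_g^*b$ tends to $n$ at $M$ for every $C^1$ Weyl structure on $\overline{X}$, by \eqref{eq:div} and
\eqref{eq:logx} below.
The extension constructed in~\cite{HLM} does satisfy \eqref{eq:system}. It is the sum of a coclosed form and
$d\log\rho$, where $\log\rho$ is the function of Fefferman--Graham~\cite[Theorem 4.1]{FG02},
whose Laplacian is $n$ rather than $0$. So the theorems below concern the same extensions as those of~\cite{HLM}.

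\begin{thm}
	\label{thm:existence}
	Let $n\ge4$, let $g$ be an AH metric, and let $\nabla$ be a smooth Weyl structure on $(M,\mathcal{C})$.
	Then $\nabla$ is induced by a $C^{n-3}$ Weyl structure $\overline{\nabla}$ on $\overline{X}$ that satisfies
	\eqref{eq:system}. The $C^1$ solutions of this problem are exactly the structures $\overline{\nabla}+\gamma$
	with $\gamma$ an $L^2$-harmonic 1-form, and all of them are $C^{n-3}$.
\end{thm}

For the second theorem $n$ is even and $g$ is a \emph{Poincar\'e metric}~\cite{FG12}, that is,
$\abs{\Ric_g+ng}_g=O(r^n)$ and $\tr_g(\Ric_g+ng)=O(r^{n+2})$.
We write $\mathcal{E}[w]$ for the densities of weight $w$, $\mathcal{S}$ for the standard tractor bundle of
$(M,\mathcal{C})$, and $\mathcal{S}^*[w]=\mathcal{S}^*\otimes\mathcal{E}[w]$, with the conventions of~\cite{BEG}.
In these conventions the weight that is written $n+1$ in~\cite{HLM} is $1-n$.

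\begin{thm}
	\label{thm:smoothness}
	Let $n\ge4$ be even and $g$ a Poincar\'e metric. To each smooth Weyl structure $\nabla$ on $(M,\mathcal{C})$
	there corresponds a section $\bm{Q}_\nabla$ of $\mathcal{S}^*[1-n]$, locally determined by $(\mathcal{C},\nabla)$,
	with the following property: an extension $\overline{\nabla}$ as in Theorem~\ref{thm:existence} is smooth on
	$\overline{X}$ if and only if $\bm{Q}_\nabla=0$.
\end{thm}

The proof in~\cite{HLM} combines three boundary value problems: for harmonic functions, for $\log\rho$, and for
harmonic 1-forms. Their solutions are quoted from Graham--Zworski~\cite{GZ}, Fefferman--Graham~\cite{FG02} and
Aubry--Guillarmou~\cite{AG}, and rest on the parametrices of Mazzeo--Melrose~\cite{MM} and Mazzeo~\cite{Ma}.
The tractor property is then checked using identities and transformation laws, quoted from~\cite{AG}, for the
operators of Branson--Gover~\cite{BG}.

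We use none of these results. We solve the single equation $\Delta_gb=0$ by a Hilbert space argument.
Since $b$ does not depend on a choice of $h\in\mathcal{C}$, the tractor property follows by expanding one inner
product. Apart from textbook interior elliptic theory, we quote only the normal form of an AH metric and the formal
determination of Poincar\'e metrics. Both are stated at the start of Section~\ref{sec:prelim}.

The analytic devices are known, and we prove the short special cases that we need.
Lemma~\ref{lem:hardy} is an inequality of Donnelly--Xavier type~\cite{DX}, and Lemma~\ref{lem:weight} uses
Agmon's weights~\cite{Ag}. That such estimates can replace a parametrix on AH manifolds was observed by
Andersson~\cite{An} and Lee~\cite{Lee}. Boundary regularity by commuting vector fields and integrating in the normal
direction follows Andersson--Chru\'sciel~\cite{AC}; see also~\cite{AILS}.
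The relation between $Q$-curvature and harmonic forms asymptotic to $dr/r$ appears in~\cite{AG}, and the use of
the maximum principle to recover the gauge condition is taken from~\cite{HLM}.
A formal tractor treatment of Proca equations is given in~\cite{GLW}.

Section~\ref{sec:prelim} contains the analysis and Section~\ref{sec:proof} the proofs of the two theorems.
Section~\ref{sec:odd} treats odd $n$.

\section{Preliminaries: the Laplacian on 1-forms}
\label{sec:prelim}

Fix $h\in\mathcal{C}$. By Graham--Lee~\cite[Section 5]{GL}, a neighborhood of $M$ can be identified with
$M\times[0,\varepsilon_0]$ in such a way that
\begin{equation*}
	g=\frac{dx^2+h_x}{x^2},\qquad h_x\sim\sum_{k\ge0}x^kh^{(k)},\qquad h^{(0)}=h,
\end{equation*}
with $h_x$ a smooth family of metrics on $M$. We extend $x$ smoothly to $\overline{X}$, with $x>\varepsilon_0$
outside this collar. If $n$ is even and $g$ is a Poincar\'e metric, then
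\begin{equation}
	\label{eq:jets}
	h^{(0)},\dots,h^{(n-1)},\ \tr_hh^{(n)}
\end{equation}
are given by universal formulae in $h$, its curvature, and covariant derivatives of the curvature
\cite[Section 2]{FG02}, \cite{FG12}. Until the proof of Theorem~\ref{thm:smoothness}, $g$ is any AH metric
and $n\ge4$.

A prime denotes $\partial_x$. We put $D=x\partial_x$, $\delta=d^*_{h_x}$ and $\tau=\frac12\tr(h_x^{-1}h_x')$.
For a 1-form $a=\alpha+\varphi\,dx$ on the collar, with $\alpha$ tangential, we have
$da=d_M\alpha+dx\wedge E$, where $E=\alpha'-d_M\varphi$.
Integration by parts against $dV_g=x^{-n-1}dx\,dV_{h_x}$ gives
\begin{align}
	\label{eq:div}
	d_g^*a&=-x(D-n+1)\varphi+x^2(\delta\alpha-\tau\varphi),\\
	\label{eq:maxwell}
	d_g^*da&=-x(D-n+3)E+x^2(\delta d_M\alpha-\tau E+h_x'h_x^{-1}E)-x^2(\delta E)\,dx.
\end{align}
In particular,
\begin{equation}
	\label{eq:logx}
	d_g^*d\log x=n-x\tau.
\end{equation}
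It also follows that $\Delta=dd_g^*+d_g^*d$ acts on the pair $(\alpha,\varphi)$ by
\begin{equation}
	\label{eq:indicial}
	\Delta=-I(D)+xR,\qquad
	I(D)=\begin{pmatrix}D(D-n+2)&0\\0&(D+1)(D-n+1)\end{pmatrix}.
\end{equation}
Here $R$ is a polynomial in $D$ and derivatives along $M$, with coefficients smooth up to $x=0$.
The coefficient of $x^k$ in $xR$ involves only $h^{(0)},\dots,h^{(k)}$.

Unmarked norms and inner products are those of $g$ and $L^2(X,g)$. Set
\begin{equation*}
	\kappa=\frac n2-1,\qquad L^2_s=x^sL^2,\qquad\norm{u}_s=\norm{x^{-s}u}.
\end{equation*}
In boundary coordinates $(x,y)$, a 1-form is in $L^2_s$ when its coefficients with respect to $dx$, $dy^i$ are in
$x^{s+\kappa}L^2(x^{-1}dx\,dy)$. The notation $O(x^\sigma)$ for a 1-form always refers to these coefficients.
Thus a form that is $O(x^\sigma)$ lies in $L^2_s$ for $s<\sigma-\kappa$.

\begin{lem}
	\label{lem:hardy}
	For each $c\in(0,\kappa)$ there is $\varepsilon>0$ such that
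	$c^2\norm{u}^2\le\norm{du}^2+\norm{d_g^*u}^2$ for all Lipschitz 1-forms $u$ with compact support in
	$\{0<x<\varepsilon\}$.
\end{lem}

\begin{proof}
	We may assume that $u$ is smooth. The field $V=x\partial_x$ has unit length, and its divergence is $-n+O(x)$.
	If $u^T$ is the tangential part of $u$, then $\abs{u}^2=\abs{u^T}^2+u(V)^2$ and
	\begin{equation*}
		V\abs{u}^2=2\langle\mathcal{L}_Vu,u\rangle+2\abs{u^T}^2+O(x)\abs{u}^2.
	\end{equation*}
	Integrating, we get $(\mathcal{L}_Vu,u)\ge(\kappa-C\varepsilon)\norm{u}^2$.
	On the other hand, Cartan's formula gives
	\begin{equation*}
		(\mathcal{L}_Vu,u)=(\iota_Vdu,u^T)+(u(V),d_g^*u)\le(\norm{du}^2+\norm{d_g^*u}^2)^{1/2}\norm{u}.\qedhere
	\end{equation*}
\end{proof}

For smooth $u$ and a compactly supported Lipschitz function $\psi$ on $X$, the Leibniz rule and the identity
$\abs{d\psi\wedge u}^2+\langle d\psi,u\rangle^2=\abs{d\psi}^2\abs{u}^2$ give
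\begin{equation}
	\label{eq:localization}
	\norm{d(\psi u)}^2+\norm{d_g^*(\psi u)}^2=(\Delta u,\psi^2u)+\norm{\abs{d\psi}u}^2.
\end{equation}
We shall use the cutoffs $\eta_j=\max(0,\min(1,2+j^{-1}\log x))$. They have compact support in $X$,
increase to $1$, and satisfy $\abs{d\eta_j}\le1/j$ for large $j$.

\begin{lem}
	\label{lem:weight}
	Let $-\kappa<t\le s<\kappa$. There are a constant $C$ and a compact set $K\subset X$ such that every smooth
	1-form $u\in L^2_t$ with $\Delta u\in L^2_s$ belongs to $L^2_s$ and satisfies
	\begin{equation*}
		\norm{u}_s\le C(\norm{\Delta u}_s+\norm{u}_{L^2(K)}).
	\end{equation*}
\end{lem}

\begin{proof}
	Let $m=\max(\abs{s},\abs{t})$, choose $c\in(m,\kappa)$, and take $\varepsilon$ from Lemma~\ref{lem:hardy}.
	Let $K=\{x\ge\varepsilon/2\}$, and let $0\le\chi\le1$ be a cutoff supported in $\{x<\varepsilon\}$ and equal to
	$1$ outside $K$. For $N>0$ put $\theta=\min(x^{-s},Nx^{-t})$. Then $\theta u\in L^2$, and
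	$\abs{d\theta}\le m\theta$ on the collar.
	Apply Lemma~\ref{lem:hardy} and \eqref{eq:localization} with $\psi=\eta_j\chi\theta$, and let $j\to\infty$.
	The finite number $A=\norm{\chi\theta u}$ satisfies
	\begin{equation*}
		c^2A^2\le A\norm{\Delta u}_s+(mA+C\norm{u}_{L^2(K)})^2,
	\end{equation*}
	with $C$ independent of $N$. Since $m<c$, this bounds $A$ by a fixed multiple of
	$\norm{\Delta u}_s+\norm{u}_{L^2(K)}$. Now let $N\to\infty$.
\end{proof}

Let $\mathcal{H}$ be the space of $L^2$-harmonic 1-forms, a closed subspace of $L^2$.

\begin{prop}
	\label{prop:solve}
	(1) Every $\gamma\in\mathcal{H}$ is closed and coclosed, and lies in $L^2_s$ for all $s<\kappa$.

	(2) If $F\in L^2$ is smooth and orthogonal to $\mathcal{H}$, then $\Delta w=F$ has a solution $w\in L^2$
	that is smooth in $X$.
\end{prop}

\begin{proof}
	For (1), put $\psi=\eta_j$ in \eqref{eq:localization} and let $j\to\infty$; the decay is Lemma~\ref{lem:weight}.

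	For (2), we claim that $\norm{u}\le C\norm{\Delta u}$ for smooth $u\in\mathcal{H}^\perp$.
	Otherwise there are unit vectors $u_j\in\mathcal{H}^\perp$ with $\Delta u_j\to0$.
	By interior estimates and Rellich's theorem, a subsequence converges weakly in $L^2$ and strongly in $L^2(K)$.
	The limit is in $\mathcal{H}\cap\mathcal{H}^\perp=0$, which contradicts Lemma~\ref{lem:weight} for $s=t=0$.
	Applying the claim to the $\mathcal{H}^\perp$-component of a test form $v$, we get
	$\abs{(F,v)}\le C\norm{F}\norm{\Delta v}$. The Riesz theorem gives $w\in L^2$ with $(w,\Delta v)=(F,v)$ for
	all test forms $v$, and $w$ is smooth by ellipticity.
\end{proof}

Let $\mathcal{A}^\sigma$ be the space of smooth 1-forms on $M\times(0,\varepsilon_0]$ that remain $O(x^\sigma)$
after any number of differentiations by $D$ and $\partial_{y^i}$. If $\sigma>k$, such a form is $C^k$ up to $M$
and vanishes there. Let $\mathcal{P}$ be the space of finite sums of terms $x^k(\log x)^l(\alpha+\varphi\,dx)$,
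with integers $k$ and $l\ge0$, $\alpha\in\Omega^1(M)$ and $\varphi\in C^\infty(M)$.

\begin{prop}
	\label{prop:regularity}
	Let $w\in L^2$ and suppose that $\Delta w\in x^{n-2}\Omega^1(\overline{X})$.
	Then $w\in\mathcal{A}^\sigma$ for all $\sigma<n-2$, and $w\in\mathcal{P}+\mathcal{A}^\sigma$ for all $\sigma$.
\end{prop}

\begin{proof}
	Let $\Diff_0^2$ be the space of operators of order at most two on 1-forms that, near $M$, are polynomials in
	$x\partial_x$, $x\partial_{y^i}$ with coefficients smooth up to $M$. It contains $\Delta$.
	For $P\in\Diff_0^2$ and smooth $u$,
	\begin{equation}
		\label{eq:interior}
		\norm{Pu}_s\le C(\norm{\Delta u}_s+\norm{u}_s).
	\end{equation}
	Indeed, rescale the boxes $\{x_0/2<x<2x_0,\ \abs{y-y_0}<x_0\}$ to unit size. There $\Delta$ is uniformly elliptic
	with uniformly smooth coefficients, and the weight is comparable to a constant. So \eqref{eq:interior} is the
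	interior $H^2$ estimate, summed over a cover with bounded overlap.

	If $V$ is a smooth vector field on $\overline{X}$ tangent to $M$, then $x\mathcal{L}_V\in\Diff_0^2$ and
	$[\mathcal{L}_V,\Diff_0^2]\subset\Diff_0^2$. Fix $0<s<\kappa$. We show that $Zw$ and $\Delta Zw$ are in $L^2_s$
	for every product $Z$ of such Lie derivatives, by induction on the number of factors.
	For $Z=1$ this is Lemma~\ref{lem:weight}. For $Z=\mathcal{L}_VZ'$ we have
	\begin{equation*}
		\Delta Zw=Z\Delta w+\sum_iP_iZ_iw,\qquad xZw=(x\mathcal{L}_V)Z'w,
	\end{equation*}
	where $P_i\in\Diff_0^2$ and the $Z_i$ are shorter products.
	Since $Z$ preserves $x^{n-2}\Omega^1(\overline{X})\subset L^2_s$, the induction hypothesis and
	\eqref{eq:interior} give $\Delta Zw\in L^2_s$ and $Zw\in L^2_{s-1}$.
	As $n\ge4$, we have $s-1>-\kappa$, and Lemma~\ref{lem:weight} yields $Zw\in L^2_s$.
	The Sobolev embedding in the coordinates $(\log x,y)$ now gives $w\in\mathcal{A}^{s+\kappa}$,
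	which is the first assertion.

	For the second, let $m$ be an integer and $\sigma\notin\mathbb{Z}$. The operator $D-m$ maps $\mathcal{P}$ onto
	itself, and its kernel lies in $\mathcal{P}$. On $\mathcal{A}^\sigma$ it has the right inverse
	$F\mapsto x^m\int_{x_*}^xr^{-m-1}F(r)\,dr$, where $x_*=0$ if $\sigma>m$ and $x_*=\varepsilon_0$ if $\sigma<m$.
	Hence $I(D)w\in\mathcal{P}+\mathcal{A}^\sigma$ implies $w\in\mathcal{P}+\mathcal{A}^\sigma$.
	If $w\in\mathcal{P}+\mathcal{A}^\sigma$, then Taylor's theorem shows that $I(D)w=xRw-\Delta w$ is in
	$\mathcal{P}+\mathcal{A}^{\sigma+1}$, and therefore so is $w$. The assertion follows by induction.
\end{proof}

\section{Proof of main theorems}
\label{sec:proof}

Let $\nabla=\nabla^h+\beta$, and write the unknown as $\overline{\nabla}=\nabla^{x^2g}+a$, so that $b=d\log x+a$.
Then $\overline{\nabla}$ has the same regularity as $a$, and it induces $\nabla$ exactly when $a|_{TM}=\beta$.
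The system \eqref{eq:system} implies $\Delta b=0$; in particular, its weak solutions are smooth in $X$.
By \eqref{eq:logx}, the equation $\Delta b=0$ reads
\begin{equation}
	\label{eq:a}
	\Delta a=f,
\end{equation}
where $f=-\Delta d\log x$ is smooth on $\overline{X}$ and equals $d(x\tau)$ on the collar.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
	Put $a_0=\beta+(n-1)^{-1}\tau|_M\,dx$. By \eqref{eq:indicial}, this solves \eqref{eq:a} at order $x^0$.
	Since $I(k)$ is invertible for $1\le k\le n-3$, we can continue to a form $p\in\Omega^1(\overline{X})$,
	equal to $\sum_{k=0}^{n-3}x^ka_k$ on the collar, such that $b_0=d\log x+p$ satisfies
	\begin{equation*}
		\Delta b_0=\Delta p-f\in x^{n-2}\Omega^1(\overline{X})\subset L^2.
	\end{equation*}

	This error is orthogonal to every $\gamma\in\mathcal{H}$. Indeed, $\abs{db_0}=O(x^2)$, and
	$d_g^*b_0-n=O(x^2)$ by \eqref{eq:div}, \eqref{eq:logx} and the choice of $a_0$.
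	As $\gamma$ is closed and coclosed,
	\begin{equation*}
		\abs{(\Delta b_0,\eta_j\gamma)}
		=\abs{(db_0,d(\eta_j\gamma))+(d_g^*b_0-n,d_g^*(\eta_j\gamma))}
		\le\frac Cj\int_Xx^2\abs{\gamma}\,dV_g.
	\end{equation*}
	The integral is finite, because $\gamma\in L^2_s$ and $x^{2+s}\in L^2$ for $\kappa-1<s<\kappa$.
	Letting $j\to\infty$ proves the orthogonality.

	Proposition~\ref{prop:solve} now gives $w\in L^2$ with $\Delta w=-\Delta b_0$. For any such $w$, the form $a=p+w$
	solves \eqref{eq:a}, and by Proposition~\ref{prop:regularity} it is $C^{n-3}$ with $a|_{TM}=\beta$.
	The function $d_g^*b-n$ is harmonic and tends to $0$ at $M$, so it vanishes by the maximum principle.
	Then $d_g^*db=\Delta b=0$ as well. Thus \eqref{eq:system} holds, and we are free to add any element of
	$\mathcal{H}$ to $w$.

	Conversely, let $\gamma$ be the difference of two $C^1$ solutions. Then $\Delta\gamma=0$, $d_g^*\gamma=0$ and
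	$\gamma|_{TM}=0$. Dividing \eqref{eq:div} by $x$ shows that $\gamma(\partial_x)$ also vanishes on $M$.
	Hence $\gamma=O(x)$, and $\gamma\in L^2_t$ for $t=\frac12-\kappa$.
	Lemma~\ref{lem:weight} with $s=0$ gives $\gamma\in\mathcal{H}$.
\end{proof}

We turn to smoothness. Call a tensor on $M$ \emph{local} if it is given by a universal differential expression
in $\beta$ and the tensors \eqref{eq:jets}. The Taylor coefficients of $\tau=\frac12\partial_x\log\det h_x$ are
local through order $x^{n-1}$.

\begin{lem}
	\label{lem:log}
	There are a local 1-form $\ell$ and a local function $q$ on $M$ such that every solution $a=\alpha+\varphi\,dx$
	in Theorem~\ref{thm:existence} satisfies
	\begin{equation}
		\label{eq:log}
		\begin{aligned}
			\alpha&=(\text{smooth})+x^{n-2}\log x\cdot\ell+O(x^{n-2}),\\
			\varphi&=(\text{smooth})+x^{n-1}\log x\cdot q+O(x^{n-1}).
		\end{aligned}
	\end{equation}
	The solution is smooth on $\overline{X}$ if and only if $\ell=0$ and $q=0$.
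\end{lem}

\begin{proof}
	Every solution has the form $p+w$ as above. By Proposition~\ref{prop:regularity}, it has an expansion
	$\sum_{k\ge0}x^ka_k$ that can be differentiated term by term, where $a_k=\alpha_k+\varphi_k\,dx$ is a polynomial
	in $\lambda=\log x$. For $k\le n-3$ the $a_k$ are the coefficients of $p$.
	Writing $[\,\cdot\,]_k$ for the coefficient of $x^k$, we have
	\begin{equation}
		\label{eq:recursion}
		I(k+\partial_\lambda)a_k=[xRa-f]_k.
	\end{equation}
	The right-hand side involves only $a_0,\dots,a_{k-1}$ and $h^{(0)},\dots,h^{(k+1)}$.
	We use repeatedly the following fact: if $c\ne0$ and $P$ is a polynomial in $\lambda$ with
	$(c+\partial_\lambda)P$ constant, then $P$ is constant.

	The coefficients $a_0,\dots,a_{n-3}$ are local, which includes being independent of $\lambda$.
	For $k=n-2$, the diagonal entries in \eqref{eq:recursion} are $(n-2+\partial_\lambda)\partial_\lambda$ and
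	$(n-1+\partial_\lambda)(-1+\partial_\lambda)$. Hence $\ell:=\partial_\lambda\alpha_{n-2}$ and $\varphi_{n-2}$
	are local.

	Next we use the two equations \eqref{eq:system} separately. By \eqref{eq:maxwell}, the first gives $\delta E=0$.
	This identity and the gauge condition read
	\begin{equation*}
		(\delta\alpha)'=\delta'\alpha+\delta d_M\varphi,\qquad
		(D-n+1)\varphi=-\tau+x\,\delta\alpha-x\tau\varphi.
	\end{equation*}
	The right-hand side of the first equation has local coefficients through order $x^{n-3}$.
	So $\delta\alpha$, whose boundary value is $d_h^*\beta$, has local coefficients through order $x^{n-2}$.
	The second equation at order $x^{n-1}$ then shows that
	\begin{equation}
		\label{eq:q}
		q:=\partial_\lambda\varphi_{n-1}=[-\tau+x\,\delta\alpha-x\tau\varphi]_{n-1}
	\end{equation}
	is local. This proves \eqref{eq:log}, and with it the necessity of $\ell=0$, $q=0$ for smoothness.

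	If $\ell$ and $q$ vanish, then $a_0,\dots,a_{n-2}$ and $\varphi_{n-1}$ are independent of $\lambda$.
	For each remaining component the corresponding entry of $I(k)$ is nonzero. By \eqref{eq:recursion} and induction,
	no $a_k$ depends on $\lambda$. Thus, for every $\sigma$, the form $a$ is a polynomial in $x$ modulo
	$\mathcal{A}^\sigma$, and so it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothness}]
	For a Poincar\'e metric, the tensors \eqref{eq:jets}, and hence $\ell$ and $q$, are locally determined by
	$(h,\beta)$. By Lemma~\ref{lem:log}, it remains only to assemble $\ell$ and $q$ into a tractor.

	Let $\hat h=e^{2\Upsilon}h$. Its defining function is $\hat x=e^\omega x$, with $\omega\in C^\infty(\overline{X})$
	and $\omega|_M=\Upsilon$. We expand the same solution $b$ in both collars.
	Since $\hat a=a-d\omega$ differs from $a$ by a smooth form, comparison of the first logarithmic terms gives
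	\begin{equation}
		\label{eq:law-l}
		\hat\ell=e^{(2-n)\Upsilon}\ell.
	\end{equation}
	Computing $\langle b,d\log\hat x\rangle_g$ in the two collars, we find
	\begin{equation*}
		1+\hat x\hat\varphi=(1+x\varphi)(1+x\omega')+x^2\langle\alpha,d_M\omega\rangle_{h_x}.
	\end{equation*}
	By \eqref{eq:log}, each side is a smooth function plus a multiple of $x^n\log x$ plus $O(x^n)$.
	Equating the multiples gives
	\begin{equation}
		\label{eq:law-q}
		e^{n\Upsilon}\hat q=q+\langle\ell,d\Upsilon\rangle_h.
	\end{equation}

	In the scale $h$, a standard tractor is a triple $(\sigma,\mu,\nu)$ with $\mu\in TM$ and $\sigma$, $\nu$ scalars.
	With densities trivialized by the respective metrics, its first two components in the scale $\hat h$ are
	$\hat\sigma=e^\Upsilon\sigma$ and $\hat\mu=e^{-\Upsilon}(\mu+\sigma\grad_h\Upsilon)$; see~\cite{BEG}.
	By \eqref{eq:law-l} and \eqref{eq:law-q},
	\begin{equation*}
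		\hat q\hat\sigma-\hat\ell(\hat\mu)=e^{(1-n)\Upsilon}(q\sigma-\ell(\mu)).
	\end{equation*}
	Therefore
	\begin{equation*}
		\bm{Q}_\nabla\overset{h}{=}c_n\begin{pmatrix}q&-\ell&0\end{pmatrix},\qquad
		c_n=(-1)^{n/2-1}2^{n-2}(n/2-1)!^2,
	\end{equation*}
	is a well-defined bundle map $\mathcal{S}\to\mathcal{E}[1-n]$, that is, a section of $\mathcal{S}^*[1-n]$.
\end{proof}

\begin{rem}
	In \cite[Theorem 1.2]{AG}, the Branson--Gover quantities $L_1\beta$, $G_1\beta$ and $Q_01$ are normalized as the
	first logarithmic coefficients of the harmonic forms asymptotic to $\beta$ and to $dx/x$.
	By linearity, $\ell=L_1\beta$ and $q=Q_01+G_1\beta$. Moreover, $c_nQ_01$ is Branson's $Q$-curvature of $h$
	\cite[Theorem 4.1]{FG02}. These identifications were not needed above.

	They recover the formula for $\bm{Q}_\nabla$ in~\cite{HLM}, except that the middle entry is printed there as
	$+L_1\beta$. The sign does not affect Theorem~\ref{thm:smoothness}, and ours can be checked independently.
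	Pairing $(q,-\ell,0)$ with a tractor whose first two components are $(1,-\beta^\sharp)$ gives
	$q+\langle\ell,\beta\rangle_h$. This is the coefficient of $x^n\log x$ in $\frac12\abs{b}_g^2$, so it is
	manifestly a conformally invariant density.
\end{rem}

\section{The odd-dimensional case}
\label{sec:odd}

A smooth extension for odd $n\ge3$ is stated in \cite[Theorem 0.1$'$]{HLM}, with the proof left to the reader.
Some hypothesis on $g$ is needed for this. If $h_x=(1+x^n)h$ and $\beta=0$, then $f=O(x^{n-1})$, and
\eqref{eq:q} gives $q=-n^2/2$ for either parity of $n$. The following version covers the even Poincar\'e metrics
of~\cite{FG02}.

\begin{prop}
	Let $n\ge3$ be odd. Suppose that $h^{(k)}=0$ for odd $k<n$ and that $\tr_hh^{(n)}=0$.
	Then every smooth Weyl structure on $(M,\mathcal{C})$ is induced by a smooth solution of \eqref{eq:system},
	unique up to addition of an element of $\mathcal{H}$.
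\end{prop}

\begin{proof}
	The equations are natural under $x\mapsto-x$. Hence replacing each $h^{(k)}$ by $(-1)^kh^{(k)}$ multiplies
	$\ell$ and $q$ by $(-1)^n=-1$. It leaves the tensors \eqref{eq:jets} unchanged, so $\ell=0$ and $q=0$.
	For $n\ge5$, Theorem~\ref{thm:existence} and Lemma~\ref{lem:log} finish the proof.

	For $n=3$ the only step that fails is the inequality $s-1>-\kappa$ in the proof of
	Proposition~\ref{prop:regularity}. We replace it by difference quotients, as in~\cite{AILS}.
	At that step $v=Z'w$ is known to satisfy $v$, $\Delta v$, $\Delta\mathcal{L}_Vv\in L^2_s$, and hence
	$\mathcal{L}_V\Delta v\in L^2_s$ by \eqref{eq:interior}.
	The flow $\Phi_r$ of $V$ acts on $L^2_s$ with a uniform bound for small $r$, and
	$\Delta_r=\Phi_{-r}^*\Delta\Phi_r^*$ is a smooth family in $\Diff_0^2$.
	So $v_r=(\Phi_r^*v-v)/r$ is in $L^2_s$, and
	\begin{equation*}
		\Delta v_r=\frac{\Phi_r^*-1}{r}\Delta v+\Phi_r^*\frac{\Delta_r-\Delta}{r}v
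	\end{equation*}
	is bounded in $L^2_s$ as $r\to0$. Lemma~\ref{lem:weight} with $t=s$ bounds $\norm{v_r}_s$, and Fatou's lemma gives
	$Zw=\mathcal{L}_Vv\in L^2_s$. The rest of the argument is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations},
Math. Notes 29, Princeton Univ. Press, 1982.

\bibitem{AILS} P. T. Allen, J. Isenberg, J. M. Lee, and I. Stavrov Allen,
\emph{Weakly asymptotically hyperbolic manifolds}, Comm. Anal. Geom. \textbf{26} (2018), 1--61.

\bibitem{An} L. Andersson, \emph{Elliptic systems on manifolds with asymptotically negative curvature},
Indiana Univ. Math. J. \textbf{42} (1993), 1359--1388.

\bibitem{AC} L. Andersson and P. T. Chru\'sciel, \emph{Solutions of the constraint equations in general relativity
satisfying ``hyperboloidal boundary conditions''}, Dissertationes Math. \textbf{355} (1996).

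\bibitem{AG} E. Aubry and C. Guillarmou, \emph{Conformal harmonic forms, Branson--Gover operators and Dirichlet
problem at infinity}, J. Eur. Math. Soc. \textbf{13} (2011), 911--957.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood, and A. R. Gover, \emph{Thomas's structure bundle for conformal,
projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{Br} T. P. Branson, \emph{Sharp inequalities, the functional determinant, and the complementary series},
Trans. Amer. Math. Soc. \textbf{347} (1995), 3671--3742.

\bibitem{BG} T. Branson and A. R. Gover, \emph{Conformally invariant operators, differential forms, cohomology and a
generalisation of $Q$-curvature}, Comm. Partial Differential Equations \textbf{30} (2005), 1611--1669.

\bibitem{DX} H. Donnelly and F. Xavier, \emph{On the differential form spectrum of negatively curved Riemannian
manifolds}, Amer. J. Math. \textbf{106} (1984), 169--185.

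\bibitem{FG02} C. Fefferman and C. R. Graham, \emph{$Q$-curvature and Poincar\'e metrics},
Math. Res. Lett. \textbf{9} (2002), 139--151.

\bibitem{FG12} C. Fefferman and C. R. Graham, \emph{The ambient metric},
Ann. of Math. Stud. 178, Princeton Univ. Press, 2012.

\bibitem{GLW} A. R. Gover, E. Latini, and A. Waldron, \emph{Poincar\'e--Einstein holography for forms via conformal
geometry in the bulk}, Mem. Amer. Math. Soc. \textbf{235} (2015).

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball},
Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry},
Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{HLM} K. Hirachi, C. L\"ubbe, and Y. Matsumoto, \emph{$Q$-curvature of Weyl structures and Poincar\'e
metrics}, arXiv:1502.06537.

\bibitem{Lee} J. M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds},
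Mem. Amer. Math. Soc. \textbf{183} (2006).

\bibitem{Ma} R. Mazzeo, \emph{The Hodge cohomology of a conformally compact metric},
J. Differential Geom. \textbf{28} (1988), 309--339.

\bibitem{MM} R. Mazzeo and R. B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with
asymptotically constant negative curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

\end{thebibliography}

\end{document}
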